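\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{The full Page curve of two entangled black holes\\ with different masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the entanglement entropy between two disjoint gravitating universes, each containing a black hole, for arbitrary masses and arbitrary entanglement temperature. We describe the sum over wormholes by an ensemble in which distinct matter states are statistically independent. In this setting we prove a closed formula for the entropy, and for the distribution of the entanglement spectrum, with an error bounded by a constant. The proof needs no planar limit, saddle point approximation or continuation in the replica number. In JT gravity with non-crossing matter worldlines and a thermal bulk state, the resulting Page curve differs at order $1/G_N$ from the previously proposed minimum of the thermal and swap entropies. It jumps, it can exceed Hawking's entropy, and it can contain an ordinary island phase. When several gluings of the two black holes are allowed, the dominant one has the largest horizon area.
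\end{abstract}

\section{Introduction}

Unitarity requires the entropy of Hawking radiation \cite{Hawking} to follow a Page curve \cite{Page}. If the radiation is collected in a system without gravity, this curve is given by the island formula \cite{Penington,AEMM,AMMZ}, which comes from wormholes joining replicas of the black hole \cite{PSSY,AHMST}.

A gravitating collector can be modelled by a second universe. One takes two disjoint universes $A$ and $B$, with a two-sided black hole in each, and entangles their matter fields,
\be
|\Psi\ra=\sum_i\sqrt{p_i}\,|\psi_i\ra_A|\psi_i\ra_B,\qquad p_i=\frac{e^{-\beta\Delta_i}}{Z(\beta)} .
\label{eq:state}
\ee
Wormholes can now also join $A$ to $B$, as the ER=EPR proposal suggests \cite{MS}. Balasubramanian, Kar and Ugajin \cite{BKU} compared replica symmetric saddles and proposed
\be
S(\rho_A)=\min\{S_{\rm th}(\beta),\,S_{\rm swap}\}.
\label{eq:old}
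\ee
Here $S_{\rm th}$ is the thermal entropy of the matter, and $S_{\rm swap}$ is a generalized entropy on a spacetime $A/B$ glued from the two universes. Miyata and Ugajin \cite{MU} extended this to black holes whose four horizons have different entropies $S_{AL},S_{AR},S_{BL},S_{BR}$. They argued that the gluing of least area dominates, so that
\be
S(\rho_A)\to\min\{S_{AL},S_{AR}\}+\min\{S_{BL},S_{BR}\},\qquad\beta\to0 .
\label{eq:MU}
\ee
This framework has since been applied to de Sitter space \cite{BNU} and to error correction \cite{MU26}.

The closest controlled calculation is that of Anderson, Parrikar and Soni \cite{APS}, for two black holes with end-of-the-world branes. Allowing different temperatures, they found the entropy in the limits of weak and strong entanglement. They also gave the condition for the connected geometry to dominate the norm, observed that it is colder than either black hole, and analysed the transition exactly in a microcanonical version of their model. To our knowledge, no formula with a controlled error covers general masses and bulk states at all values of $\beta$. Moreover \eqref{eq:MU} raises a puzzle. If $S_{AL}=S_{AR}<S_{BL}=S_{BR}$, it exceeds $S_{AL}+S_{AR}$, the largest entropy compatible with the masses in $A$.

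In this paper we prove such a formula. It takes the form
\be
S(\rho_A)=\frac{S_{\rm isl}+W\,S_{\rm br}}{1+W}+O(1).
\label{eq:intro}
\ee
The number $W$ is the weight of the wormhole between $A$ and $B$ in the norm of the state, and $S_{\rm br}$ is the entropy of the bridge which this wormhole prepares. The term $S_{\rm isl}$ is the average of the smallest of three fluctuating entropies, those of the matter and of the two black holes. The error is uniform in the masses and in the $p_i$.

An averaged minimum was proposed for two competing extremal surfaces in \cite{MWW}. It was derived with logarithmic errors by Akers and Penington \cite{AP} (see also \cite{PR}), and proved for random tensor networks in \cite{CLPWW}, again with a logarithmic error in the entropy. For a non-gravitating bath, the planar spectrum is known from free probability \cite{Wang}. These works have no wormhole between the two parties. Equation \eqref{eq:intro} includes that wormhole, allows each matter state its own back reaction, and has a constant error.

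We evaluate \eqref{eq:intro} in Jackiw--Teitelboim (JT) gravity and find that both \eqref{eq:old} and \eqref{eq:MU} are modified at leading order. Our matter consists of worldlines which neither cross nor form closed loops. This simplifies the bulk conformal field theory of \cite{BKU,MU}, and it makes the whole sum over wormholes well defined.

The paper is organized as follows. Section \ref{sec:formula} states and derives the general formula. Section \ref{sec:JT} applies it to AdS black holes with different masses, and section \ref{sec:page} computes their Page curve. Section \ref{sec:general} treats competing gluings and black holes of sharply fixed mass. We conclude in section \ref{sec:concl}. Appendix \ref{app:gauss} contains estimates for Gaussian ensembles, and appendix \ref{app:single} shows that the formula holds in a typical member of such an ensemble.

\section{Entropy formula for two gravitating universes}\label{sec:formula}

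As in \cite{PSSY,APS}, we regard the gravitational path integral as computing averages, denoted by an overline, over an ensemble of microscopic states. Let $u_i$ be the column of components of $|\psi_i\ra_A$, and $v_i$ the column of complex conjugated components of $|\psi_i\ra_B$. The state is then the matrix
\be
\Psi=\sum_i\sqrt{p_i}\,u_iv_i^\dagger,\qquad \rho_A=\frac{\Psi\Psi^\dagger}{\tr\Psi\Psi^\dagger}.
\ee
In this section $p_i$ is any probability distribution with $\sum_i\sqrt{p_i}<\infty$. An energy cutoff makes the Hilbert space dimensions $N_A,N_B$ finite. We write $\|\cdot\|_q$ for the Schatten norms and $\lambda_j$ for the eigenvalues of $\Psi\Psi^\dagger$. The entropy which the replica trick is meant to compute is
\be
S_{\rm rep}=-\partial_n\log\frac{Z_n}{Z_1^n}\bigg|_{n=1}=\frac1{Z_1}\av{\sum_j\lambda_j\log\frac{Z_1}{\lambda_j}},\qquad Z_n=\av{\sum_j\lambda_j^n}.
\ee
The ensemble defines $Z_n$ directly for real $n$.

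Let us introduce
\be
\omega_{A,i}=\av{u_iu_i^\dagger},\qquad\omega_{B,i}=\av{v_iv_i^\dagger},\qquad c_i=\av{u_iv_i^\dagger},\qquad\xi_i=u_iv_i^\dagger-c_i ,
\ee
and normalize the states by $\tr\omega_{A,i}=\tr\omega_{B,i}=1$. We make two assumptions.
\begin{itemize}
\item[(i)] The pairs $(u_i,v_i)$ are independent for different $i$.
\item[(ii)] There is a constant $K$ such that, for every $i$,
\be
\av{\xi_i\xi_i^\dagger}\le K\omega_{A,i},\qquad\av{\xi_i^\dagger\xi_i}\le K\omega_{B,i},\qquad\av{\|\xi_i\|_2^4}\le K^2 .
\label{eq:K}
\ee
\end{itemize}
The two members of a pair may be correlated. This correlation is what wormholes between $A$ and $B$ describe.

The formula uses two sets of data. For the first, we diagonalize the coarse grained states of the universes,
\be
\omega_A=\sum_ip_i\,\omega_{A,i}=\sum_xa_x|x\ra\la x|,\qquad\omega_B=\sum_ip_i\,\omega_{B,i}=\sum_yb_y|y\ra\la y|,
\ee
and define
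\be
w_{ixy}=p_i\,\av{|\la x|\xi_i|y\ra|^2},\qquad V=\sum_{i,x,y}w_{ixy},\qquad s_{ixy}=\min\{-\log p_i,-\log a_x,-\log b_y\}.
\ee
The second set consists of the singular values $d_j$ of the mean state,
\be
D=\av\Psi=\sum_i\sqrt{p_i}\,c_i,\qquad W=\sum_jd_j^2 .
\ee
By (i), the averaged norm is $Z_1=V+W$.

Our main result is that, under (i) and (ii), every function $f$ with $|f(s)-f(s')|\le|s-s'|$ satisfies
\be
\boxed{\ \bigg|\,\av{\sum_j\lambda_jf(-\log\lambda_j)}-\sum_{i,x,y}w_{ixy}f(s_{ixy})-\sum_jd_j^2f(-\log d_j^2)\bigg|\le V+4W+7+8K^2 .\ }
\label{eq:main}
\ee
This determines the distribution of the modular energies $-\log\lambda_j$ up to a bounded mean displacement. In particular, $f(s)=s+\log Z_1$ gives
\be
|S_{\rm rep}-S_*|\le\frac{V+4W+7+8K^2}{V+W},\qquad S_*=\frac{VS_{\rm isl}+WS_{\rm br}}{V+W}+\log Z_1-\frac{W}{Z_1}\log W,
\label{eq:entropy}
\ee
where
\be
S_{\rm isl}=\frac1V\sum_{i,x,y}w_{ixy}\,s_{ixy},\qquad S_{\rm br}=-\sum_j\frac{d_j^2}{W}\log\frac{d_j^2}{W}.
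\ee

In our applications each pair $(u_i,v_i)$ is jointly Gaussian with mean zero. Let $\epsilon\le1$ bound the eigenvalues of all the $\omega_{A,i}$ and $\omega_{B,i}$. For black holes it is exponentially small. Appendix \ref{app:gauss} shows that (ii) holds with $K=1+O(\sqrt\epsilon)$ and that $1\le V\le1+\epsilon$. It also shows that, up to an error $\epsilon\log N_A$,
\be
S_{\rm isl}=\sum_{i,x,y}p_i\,a_{ix}\,b_{iy}\,s_{ixy},\qquad a_{ix}=\la x|\omega_{A,i}|x\ra,\quad b_{iy}=\la y|\omega_{B,i}|y\ra .
\label{eq:isl}
\ee
The error in \eqref{eq:entropy} is then at most $16+O(\sqrt\epsilon)$. The last two terms of $S_*$ add up to the binary entropy of $W/Z_1$ plus $(V/Z_1)\log V$, so their sum lies between $0$ and $2\log2$. Finally, appendix \ref{app:single} proves that
\be
\av{|S(\rho_A)-S_*|}\le C\,(1+\sqrt\epsilon\,\log N_A)
\label{eq:single}
\ee
with a universal constant $C$. These statements are the precise meaning of \eqref{eq:intro}.

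\subsection*{Derivation of the formula}

The object to compute is the weight carried by the eigenvalues below a threshold,
\be
\Lambda(t)=\sum_{\lambda_j\le t}\lambda_j .
\ee
For each $t$ we remove from $\Psi$ the pieces which can produce larger eigenvalues, and control the remainder with two replicas. Truncating before taking a second moment is familiar from one-shot decoupling \cite{DBWR,AP}. Here we do it at every threshold, and the errors turn out to have a bounded integral over $\log t$.

\paragraph{Three matrix inequalities.} For a matrix $M$ with singular values $\mu_j$, let $F_t(M)=\sum_j\min\{\mu_j^2,t\}$. Then
\begin{align}
|F_t(M+E)-F_t(M)|&\le t\,\rank E,\label{eq:F1}\\
|F_t(M+E)-F_t(M)|&\le2\sqrt t\,\|E\|_1,\label{eq:F2}\\
0\le\|M\|_2^2-F_t(M)&\le\|M\|_4^4/4t .\label{eq:F3}
\end{align}
For the first, recall the Eckart--Young theorem: the best approximation of given rank in $\|\cdot\|_2$ keeps the largest singular values. It implies $F_t(M)=\min_L\,(t\rank L+\|M-L\|_2^2)$, and we may shift $L$ by $\pm E$. The second follows from Mirsky's inequality $\sum_j|\mu_j(M+E)-\mu_j(M)|\le\|E\|_1$ \cite{Bhatia}, because the slope of $\min\{\mu^2,t\}$ is at most $2\sqrt t$. The third follows from $\mu^2-t\le\mu^4/4t$.

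\paragraph{Truncation.} Let $\Pi_A$ and $\Pi_B$ project onto the eigenvectors of $\omega_A$ and $\omega_B$ with eigenvalue at most $t$. Let $D_t$ be the part of the singular value decomposition of $D$ with $d_j^2\le t$. The truncated state is
\be
R_t=D_t+X_t,\qquad X_t=\sum_{p_i\le t}\zeta_i,\qquad\zeta_i=\sqrt{p_i}\,\Pi_A\xi_i\Pi_B .
\ee
The $\zeta_i$ are independent and have mean zero. Hence, exactly,
\be
\av{\|R_t\|_2^2}=\sum_{d_j^2\le t}d_j^2+\sum_{e^{-s_{ixy}}\le t}w_{ixy}\equiv\Lambda_*(t).
\label{eq:Lstar}
\ee
With $Y=\sum_{p_i\le t}\sqrt{p_i}\,\xi_i$, the part which has been removed is
\be
\Psi-R_t=(D-D_t)+\sum_{p_i>t}\sqrt{p_i}\,u_iv_i^\dagger+(1-\Pi_A)Y+\Pi_AY(1-\Pi_B)-\sum_{p_i>t}\sqrt{p_i}\,c_i .
\ee
Let $n_\Psi,n_D,n_p,n_A,n_B$ count how many of the $\lambda_j,d_j^2,p_i,a_x,b_y$, respectively, exceed $t$. The first four terms have ranks at most $n_D,n_p,n_A,n_B$. For the last term we use $\|c_i\|_1\le\av{\|u_i\|\|v_i\|}\le1$. Since $F_t(\Psi)=\Lambda(t)+t\,n_\Psi$, the inequalities \eqref{eq:F1}--\eqref{eq:F3} give, in every member of the ensemble,
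\be
\big|\Lambda(t)-\|R_t\|_2^2\big|\le t\,(n_\Psi+n_D+n_p+n_A+n_B)+2\sqrt t\sum_{p_i>t}\sqrt{p_i}+\frac{\|R_t\|_4^4}{4t}.
\label{eq:pointwise}
\ee

\paragraph{Two replicas.} In the average of $\tr(X_tX_t^\dagger)^2$, a term vanishes if some index occurs only once. Thus
\be
\av{\|X_t\|_4^4}=\sum_i\av{\|\zeta_i\|_4^4}+\sum_{i\ne j}\Big(\av{\tr\zeta_i\zeta_i^\dagger\zeta_j\zeta_j^\dagger}+\av{\tr\zeta_i^\dagger\zeta_i\zeta_j^\dagger\zeta_j}+\av{\tr\zeta_i\zeta_j^\dagger\zeta_i\zeta_j^\dagger}\Big).
\ee
The last trace is bounded by the preceding one, by $|\tr M^2|\le\tr M^\dagger M$ with $M=\zeta_i\zeta_j^\dagger$. The first two traces factorize by independence. Assumption (ii) gives $\sum_i\av{\zeta_i\zeta_i^\dagger}\le K\Pi_A\omega_A$ and $\sum_i\av{\zeta_i^\dagger\zeta_i}\le K\Pi_B\omega_B$. Since $0\le M\le M'$ implies $\tr M^2\le\tr M'^2$, and $\|\zeta_i\|_4\le\|\zeta_i\|_2$, we find
\be
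\av{\|X_t\|_4^4}\le K^2\Big(\sum_{p_i\le t}p_i^2+\sum_{a_x\le t}a_x^2+2\sum_{b_y\le t}b_y^2\Big).
\label{eq:fourth}
\ee
We also have $\|R_t\|_4^4\le8\|D_t\|_4^4+8\|X_t\|_4^4$.

\paragraph{Integration over thresholds.} Any non-negative numbers $z_k$ obey
\be
\int_0^\infty dt\sum_{z_k>t}1=\frac12\int_0^\infty\frac{dt}{\sqrt t}\sum_{z_k>t}\sqrt{z_k}=\int_0^\infty\frac{dt}{t^2}\sum_{z_k\le t}z_k^2=\sum_kz_k .
\ee
We average \eqref{eq:pointwise} and integrate it with $dt/t$. Its three terms contribute $Z_1+W+3$, then $4$, and at most $2W+8K^2$. Therefore
\be
\int_0^\infty\frac{dt}t\,\big|\av{\Lambda(t)}-\Lambda_*(t)\big|\le\int_0^\infty\frac{dt}t\,\av{\big|\Lambda(t)-\|R_t\|_2^2\big|}\le V+4W+7+8K^2 .
\label{eq:L1}
\ee
The functions $\av\Lambda$ and $\Lambda_*$ are the distribution functions of two measures with the same total weight $Z_1$. After an integration by parts, the left side of \eqref{eq:main} is the absolute value of $\int f'(-\log t)\,(\av\Lambda-\Lambda_*)\,dt/t$. Since $|f'|\le1$, this proves \eqref{eq:main}.

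\section{Entangled AdS black holes with different masses}\label{sec:JT}

We now specify the ensemble for JT gravity, with extremal entropy $S_0$ and boundary dilaton $\phi_b$. We label an energy $E=G_N\varphi^2/\pi\phi_b$ by the entropy $\varphi$ above extremality, which is the horizon value of the dilaton divided by $4G_N$. The density of levels $\varphi_m$ of one boundary is proportional to $e^{S_0}\varphi\sinh\varphi$ \cite{SSS}. Each universe has two boundaries, so its basis states are pairs $x=(m,n)$.

The state $|\psi_i\ra$ is prepared by inserting an operator $O^i$ of dimension $\Delta_i$ on a Euclidean boundary \cite{GLTV}. A worldline of this operator which separates regions with labels $\varphi_m$ and $\varphi_n$ carries the factor \cite{Yang}
\be
\gamma_i(x)=\prod_\pm\frac{\big|\Gamma\big(\Delta_i+\frac{\rm i}{2\pi}(\varphi_m\pm\varphi_n)\big)\big|^2}{\Gamma(\Delta_i)^2},
\ee
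in a normalization which will cancel. Cutting a surface along non-crossing worldlines leaves surfaces of pure JT gravity, and these compute sums over levels. The sum over ways of pairing the insertions by worldlines is Wick's theorem for independent Gaussian Hermitian matrices with
\be
\av{O^i_{mn}(O^j_{m'n'})^*}=\delta_{ij}\,\delta_{mm'}\delta_{nn'}\,\gamma_i(m,n).
\label{eq:ETH}
\ee
This correspondence is developed in \cite{Saad,JKMS}, and we take \eqref{eq:ETH} as the definition of the model. The levels $\varphi_m$ are held fixed, since section \ref{sec:formula} applies to each spectrum separately.

The four boundaries $X\in\{AL,AR,BL,BR\}$ are prepared with independent Euclidean lengths. We write their Boltzmann factors as $e^{-\varphi^2/2\sigma_X}$ and set
\be
e_A(x)=\exp\Big(-\frac{\varphi_m^2}{2\sigma_{AL}}-\frac{\varphi_n^2}{2\sigma_{AR}}\Big),\qquad Z_{A,i}=\sum_x\gamma_i(x)\,e_A(x),
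\ee
and likewise for $B$. For heavy operators, the boundary $X$ of an isolated universe sees the mass $M_X=G_N\sigma_X^2/\pi\phi_b$ and the horizon entropy $S_X=S_0+\sigma_X$. Taking the states of $B$ to be CPT conjugates, as in a thermofield double, we have
\be
(u_i)_x=O^i_{mn}\sqrt{e_A(x)/Z_{A,i}},\qquad(v_i)_x=O^i_{mn}\sqrt{e_B(x)/Z_{B,i}} .
\ee
These vectors are jointly Gaussian and satisfy (i). By \eqref{eq:ETH}, the matrices $\omega_{A,i}$, $\omega_{B,i}$ and $c_i$ are all diagonal, and
\be
a_{ix}=\frac{\gamma_i(x)e_A(x)}{Z_{A,i}},\qquad b_{ix}=\frac{\gamma_i(x)e_B(x)}{Z_{B,i}},\qquad d_x=\sum_i\sqrt{p_i\,a_{ix}\,b_{ix}} .
\label{eq:data}
\ee
Together with \eqref{eq:entropy} and \eqref{eq:isl}, this gives the entropy for all masses, dimensions and $\beta$.

\subsection{The glued geometry}

The sum $W=\sum_xd_x^2$ is the amplitude of the cylinder between $A$ and $B$, with two worldlines running along it. Since $\av{\|\Psi-D\|_2^2}/\|D\|_2^2=V/W$, at large $W$ the state itself approaches
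\be
|D\ra=\sum_{m,n}d_{(m,n)}\,|m\ra_{AL}|m\ra_{BL}\,|n\ra_{AR}|n\ra_{BR}.
\label{eq:bridge}
\ee
For heavy operators $\gamma_i\to1$, and then $d_x^2\propto e_A(x)e_B(x)$. The state \eqref{eq:bridge} becomes a product of two thermofield doubles. It describes two Einstein--Rosen bridges from $A$ to $B$, with total horizon entropy
\be
S_{A/B}=2S_0+h(\sigma_{AL},\sigma_{BL})+h(\sigma_{AR},\sigma_{BR}),\qquad h(\sigma,\sigma')=\frac{\sigma\sigma'}{\sigma+\sigma'} .
\label{eq:SAB}
\ee
In \cite{MU} the glued spacetime was required to have the mass $M_A$ at one end and $M_B$ at the other. In \eqref{eq:bridge} the two ends of each bridge have exactly the same energy. Gluing adds the Euclidean lengths and so lowers the temperature, as it does in the model of \cite{APS}. Because $h(\sigma,\sigma')<\min\{\sigma,\sigma'\}$, the entropy $S_{A/B}$ is smaller than both
\be
S_A=S_{AL}+S_{AR}\qquad\text{and}\qquad S_B=S_{BL}+S_{BR}.
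\ee
The puzzle mentioned in the introduction therefore does not arise.

\section{The Page curve and its interpretation}\label{sec:page}

We now take the thermal weights \eqref{eq:state}, with a fixed set of dimensions $\Delta_i\ge\Delta_{\min}>0$. As for a two dimensional conformal field theory, we let $\log Z(\beta)=(\kappa+o(1))/\beta$ at small $\beta$, so that $S_{\rm th}=2\kappa/\beta$ at leading order. We send $G_N\to0$ with $S_0$, the $\sigma_X$, $S_{\rm th}$ and the cutoff $\varphi_{\max}>\max_X\sigma_X$ all proportional to $1/G_N$. The symbol $\doteq$ denotes equality up to a factor $e^{o(1/G_N)}$, uniformly in all indices. The only property of the spectrum we use is that a unit interval at $\varphi$ contains $\doteq e^{S_0+\varphi}$ levels.

Up to $o(1/G_N)$, the result is
\be
\boxed{\ S(\rho_A)=\begin{cases}\min\{S_{\rm th},S_A,S_B\},&S_{\rm th}<S_c,\\[2pt] S_{A/B},&S_{\rm th}>S_c,\end{cases}\qquad S_c=\frac{S_A+S_B-S_{A/B}+2S_0}{3}.\ }
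\label{eq:page}
\ee

\subsection{Evaluation of the entropy}

We begin with the error terms. The product formula $|\Gamma(\Delta+{\rm i}r)|^2/\Gamma(\Delta)^2=\prod_{k\ge0}\big(1+r^2/(\Delta+k)^2\big)^{-1}$ gives
\be
\exp\Big[-\frac{\varphi_m^2+\varphi_n^2}{2\pi^2}\Big(\frac1{\Delta_i}+\frac1{\Delta_i^2}\Big)\Big]\le\gamma_i(x)\le1 .
\label{eq:gamma}
\ee
The levels with $\varphi\le1$ thus contribute $\doteq e^{2S_0}$ to each $Z_{A,i}$ and $Z_{B,i}$, and $\epsilon$ is exponentially small. Since $\log N_A=O(1/G_N)$, the right side of \eqref{eq:single} is $O(1)$.

Call an operator light if $\Delta_i\le G_N^{-3/2}$, and heavy otherwise. The number of light operators is at most $\exp(\beta'G_N^{-3/2})Z(\beta')$ for any $\beta'>0$. Choosing $\beta'=G_N^{3/4}$ shows that it is $e^{o(1/G_N)}$. Each has $p_i\le1/Z(\beta)$, so $\sum_{\rm light}\sqrt{p_i}$ is exponentially small. So are the light contributions to $\sum_xa_x$, $\sum_xb_x$ and $\sum_xd_x$. Hence the indices $x$ at which the light part of $a_x$, $b_x$ or $d_x$ exceeds the heavy part carry an exponentially small total weight.

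For heavy operators, \eqref{eq:gamma} gives $\gamma_i\doteq1$. Therefore $a_{ix}\doteq g_A(x)$ and $b_{ix}\doteq g_B(x)$, where $g_A$ and $g_B$ are the normalized Gibbs distributions proportional to $e_A$ and $e_B$. For one boundary,
\be
\sum_me^{-\varphi_m^2/2\sigma}\doteq e^{S_0+\sigma/2},
\label{eq:Z}
\ee
and a unit interval at $\varphi$ has probability $\doteq e^{-(\varphi-\sigma)^2/2\sigma}$. Deviations of $\varphi$ from $\sigma$ of order $1/G_N$ are exponentially unlikely, and a factor $e^{o(1/G_N)}$ cannot change this. It follows that $-\log a_x$ concentrates at $S_A$ in the sum \eqref{eq:isl}, and $-\log b_y$ at $S_B$. For the matter we have, at fixed $\alpha>0$,
\be
\sum_ip_i^\alpha=\frac{Z(\alpha\beta)}{Z(\beta)^\alpha}\doteq\exp\Big[\frac{S_{\rm th}}2\Big(\frac1\alpha-\alpha\Big)\Big].
\label{eq:renyi}
\ee
Markov's inequality, with $\alpha$ slightly above and below $1$, shows that $-\log p_i$ concentrates at $S_{\rm th}$. Rare values do not affect the mean, because $0\le s_{ixy}\le-\log a_x=O(1/G_N)$. Thus
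\be
S_{\rm isl}=\min\{S_{\rm th},S_A,S_B\}+o(1/G_N).
\ee

Next, \eqref{eq:renyi} at $\alpha=1/2$ shows that the heavy part of $d_x$ is $\doteq e^{3S_{\rm th}/4}\sqrt{g_A(x)g_B(x)}$. Applying \eqref{eq:Z} to each bridge, we obtain
\be
\sum_xg_A(x)g_B(x)\doteq e^{-I},\qquad I=S_0+\tfrac12\,(S_A+S_B-S_{A/B})=\tfrac32S_c .
\label{eq:I}
\ee
The heavy operators alone therefore give $W\doteq e^{\frac32(S_{\rm th}-S_c)}$. For $S_{\rm th}<S_c$ the full $W$ is exponentially small, and \eqref{eq:intro} reduces to $S_{\rm isl}$. For $S_{\rm th}>S_c$ it is exponentially large, and \eqref{eq:intro} reduces to $S_{\rm br}$. In the latter case $d_x^2/W\doteq e^{I}g_A(x)g_B(x)$ outside a set of exponentially small weight. This is the Gibbs distribution of the two bridges, so the same concentration argument gives $S_{\rm br}=S_{A/B}+o(1/G_N)$. This proves \eqref{eq:page}.

\subsection{Three types of Page curve}

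The transition occurs where $W\sim1$, which is the condition on the norm found in \cite{APS}. Nothing forces the entropies of the two phases to agree there. Indeed,
\be
S_c-S_{A/B}=\frac{\delta-2S_0}3,\qquad\delta=\frac{(\sigma_{AL}-\sigma_{BL})^2}{\sigma_{AL}+\sigma_{BL}}+\frac{(\sigma_{AR}-\sigma_{BR})^2}{\sigma_{AR}+\sigma_{BR}},
\ee
where $\delta$ measures the mismatch of the masses. There are three cases.
\begin{enumerate}
\item If $\delta<2S_0$, the entropy follows $S_{\rm th}$ and then jumps \emph{upwards}. It exceeds Hawking's value throughout the range $S_c<S_{\rm th}<S_{A/B}$. For equal masses the jump is $2S_0/3$.
\item If $\delta>2S_0$ and $S_c<\min\{S_A,S_B\}$, it follows $S_{\rm th}$ and then jumps downwards.
\item If $S_c>\min\{S_A,S_B\}$, an ordinary Page transition comes first. The entropy stays at $\min\{S_A,S_B\}$, the island value for the smaller black hole, until the bridges form. It then drops to $S_{A/B}$.
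\end{enumerate}
At finite $G_N$ the jumps are smoothed by the weight $W/(1+W)$ in \eqref{eq:intro}.

As an example of the third case, take $\sigma_{AL}=\sigma_{AR}=S_0$ and $\sigma_{BL}=\sigma_{BR}=9S_0$. The entropy rises to $4S_0$, stays there until $S_{\rm th}=7.4\,S_0$, and falls to $3.8\,S_0$. Equation \eqref{eq:MU} would give $12S_0$.

The first case contains all near-extremal black holes, $\sigma_X\ll S_0$. It is incompatible with \eqref{eq:old} for any choice of $S_{\rm swap}$. The reason is that the matter states add coherently in $D$. The weight of the bridge is governed by $(\sum_i\sqrt{p_i})^2\doteq e^{3S_{\rm th}/2}$, so the bridge forms before the Page transition would occur. The excess entropy is no contradiction, because the map from a bulk state to $|\psi_i\ra$ is not an isometry. Like a postselection, it can increase entanglement.

\section{More general settings}\label{sec:general}

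\subsection{Competing gluings}

The ensemble \eqref{eq:ETH} describes orientable surfaces and allows one matching of the boundaries. The other gluings considered in \cite{MU} reflect one universe. They are present in a theory with time reversal symmetry \cite{SW}. We describe this by taking the $O^i$ real and symmetric, which adds $\delta_{mn'}\delta_{nm'}$ to $\delta_{mm'}\delta_{nn'}$ in \eqref{eq:ETH}.

The independent Gaussian variables are now labelled by unordered pairs $x=\{m,n\}$. In $u_i$, the variable $O^i_{mn}$ with $m\ne n$ multiplies the vector $\sqrt{e_A(m,n)}\,|m,n\ra+\sqrt{e_A(n,m)}\,|n,m\ra$. These vectors are orthogonal and do not depend on $i$, and the same holds in $B$. Hence \eqref{eq:data} remains exact after the replacement
\be
e_A(x)\to e_A(m,n)+e_A(n,m),\qquad e_B(x)\to e_B(m,n)+e_B(n,m).
\ee
For $m=n$ this accounts for the doubled variance. Forgetting the order of a pair merges at most two states, so $S_{\rm isl}$ is unchanged at leading order.

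The product $e_Ae_B$ in $d_x^2$ now has four positive terms. Two describe the matching $(AL/BL,\,AR/BR)$, and two describe $(AL/BR,\,AR/BL)$. The calculation of section \ref{sec:page} applies to each term. A matching has the weight $e^{-I}$ of \eqref{eq:I}, evaluated with its own $S_{A/B}$. Since $S_A$ and $S_B$ are common to both matchings, this weight is proportional to $e^{S_{A/B}/2}$. The gluing with the \emph{larger} horizon entropy therefore dominates.

To identify it, note that $\partial_\sigma\partial_{\sigma'}h=2\sigma\sigma'/(\sigma+\sigma')^3>0$. Let $\sigma_A^>\ge\sigma_A^<$ be the two parameters of $A$, and similarly for $B$. Integrating over the rectangle $[\sigma_A^<,\sigma_A^>]\times[\sigma_B^<,\sigma_B^>]$ shows that the larger entropy is obtained by joining the heavier side of $A$ to the heavier side of $B$. Thus \eqref{eq:page} holds with
\be
S_{A/B}=2S_0+\frac{\sigma_A^>\sigma_B^>}{\sigma_A^>+\sigma_B^>}+\frac{\sigma_A^<\sigma_B^<}{\sigma_A^<+\sigma_B^<}.
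\label{eq:glue}
\ee
This replaces \eqref{eq:MU} at high entanglement temperature. One minimizes over extremal surfaces within a single state. Different gluings, however, are different branches of the state, and they compete through their norms.

\subsection{Sharply fixed masses and evaporating black holes}

One may instead insist that the masses cannot change. We then replace each Boltzmann factor by a projector onto a narrow window with $e^{S_X}$ levels, in which the variances are constant. On their supports, $a_{ix}=e^{-S_A}$ and $b_{ix}=e^{-S_B}$. (With time reversal there can be an irrelevant factor of two.)

Suppose that the masses differ, in the sense that no allowed matching pairs both windows of $A$ with overlapping windows of $B$. The two supports are then disjoint, and \eqref{eq:data} gives $W=0$ exactly. At every entanglement temperature,
\be
S(\rho_A)=\sum_ip_i\min\{-\log p_i,\,S_A,\,S_B\}+O(1).
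\label{eq:micro}
\ee
Such black holes are never glued, and their entropy saturates at $\min\{S_A,S_B\}$.

This argument does not use the JT density of states, and the windows may depend on $\beta$. It therefore applies to the evaporating flat space black holes of \cite{MU}, provided that their microstates form an ensemble of this kind. Under that assumption, the falling part of their Page curve follows the lighter black hole alone.

\section{Conclusion and discussions}\label{sec:concl}

We have determined the entanglement between two gravitating universes up to a bounded error. The state has a disconnected branch and a connected branch. In the first, the minimum of the island formula is taken separately for each value of the fluctuating entropies. In the second, the entropy is that of the bridges. The total is the average of the two, weighted by their norms. In JT gravity this gives the Page curve \eqref{eq:page} and the gluing rule \eqref{eq:glue}.

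The bound \eqref{eq:main} does not require Gaussian statistics, but it does require independence of the matter states. For a propagating bulk field, crossing worldlines correlate different operators, and closed loops make wormhole amplitudes diverge \cite{SSS,JKMS}. We have not proved the formula for such a field. The inequality \eqref{eq:pointwise} holds without independence, however. An extension to a regulated bulk field theory would need only its one- and two-replica amplitudes with truncated boundary conditions.

\appendix

\section{Estimates for Gaussian ensembles}\label{app:gauss}

We fix $i$ and write $u_i=Pg$, $v_i=Qg$, where $g$ is a real standard Gaussian vector and $P,Q$ are complex matrices. Then $PP^\dagger=\omega_{A,i}$ and $QQ^\dagger=\omega_{B,i}$. Both $P$ and $Q$ have $\|\cdot\|_2=1$ and operator norm at most $\sqrt\epsilon$. Also
\be
c_i=PQ^\dagger,\qquad\|c_i\|_2\le\sqrt\epsilon,\qquad\xi_i=P(gg^T-1)Q^\dagger .
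\ee
For any matrix $T$, Wick's theorem gives
\be
\av{(gg^T-1)\,T\,(gg^T-1)}=(\tr T)\,1+T^T,\qquad\av{|g^TTg-\tr T|^2}\le2\|T\|_2^2 .
\label{eq:wick}
\ee
The first identity yields
\be
\av{\xi_i\xi_i^\dagger}=P\big(1+(Q^\dagger Q)^T\big)P^\dagger\le(1+\epsilon)\,\omega_{A,i},
\label{eq:second}
\ee
and likewise for $B$. These are the first two conditions in \eqref{eq:K}.

Wick's theorem also gives $w_{ixy}=p_ia_{ix}b_{iy}+w'_{ixy}$, with $w'_{ixy}=p_i\big|\av{\la x|u_i\ra\la y|v_i\ra}\big|^2\ge0$. By \eqref{eq:second}, $\sum_{i,y}w'_{ixy}\le\epsilon a_x$, so $1\le V\le1+\epsilon$. Since $0\le s_{ixy}\le-\log a_x$, the sum in \eqref{eq:isl} lies in $[0,\log N_A]$, and $\sum w'_{ixy}s_{ixy}$ lies in $[0,\epsilon\log N_A]$. This proves \eqref{eq:isl} with the stated error.

Now let $\Pi_A,\Pi_B$ be any fixed projectors. The variable $\|\Pi_Au_i\|^2$ has mean at most $1$ and, by \eqref{eq:wick}, variance at most $2\epsilon$. The same is true of $\|\Pi_Bv_i\|^2$. By hypercontractivity, the $L^4$ norm of a real quadratic polynomial in Gaussian variables is at most three times its $L^2$ norm \cite{Janson}. Both variables are therefore within $O(\sqrt\epsilon)$ of their means in $L^4$. Their product differs from $\|\Pi_A\xi_i\Pi_B\|_2^2$ by at most $2\sqrt\epsilon\,\|u_i\|\|v_i\|+\epsilon$. Hence
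\be
\|\Pi_A\xi_i\Pi_B\|_2^2=\tr(\Pi_A\omega_{A,i})\,\tr(\Pi_B\omega_{B,i})+O(\sqrt\epsilon)\qquad\text{in }L^2,
\label{eq:conc}
\ee
with a universal constant. Taking $\Pi_A=\Pi_B=1$ gives the last condition in \eqref{eq:K}, with $K=1+O(\sqrt\epsilon)$.

\section{The entropy in a single member of the ensemble}\label{app:single}

In this appendix we prove \eqref{eq:single}. All implied constants are universal. We first show that the truncated norm concentrates. We expand
\be
\|R_t\|_2^2=\|D_t\|_2^2+2\,{\rm Re}\tr D_t^\dagger X_t+\sum_i\|\zeta_i\|_2^2+2\sum_{i<j}{\rm Re}\tr\zeta_i^\dagger\zeta_j .
\ee
For a fixed matrix $M$, equation \eqref{eq:wick} with $T=Q^\dagger M^\dagger P$ gives $\av{|\tr M^\dagger\xi_i|^2}\le2\epsilon^2\|M\|_2^2$. The second term thus has variance $O(\epsilon^2W)$. The third has variance $O(\epsilon)$ by \eqref{eq:conc}. The summands of the fourth are uncorrelated, and conditioning on $\zeta_i$ shows that each has variance $O(\epsilon^2p_ip_j)$. Since $Z_1\ge1+W$,
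\be
\av{\big(\|R_t\|_2^2-\Lambda_*(t)\big)^2}=O(\epsilon Z_1^2).
\label{eq:var}
\ee
For $t\ge Z_1$ we have $R_t=\Psi$. So $\nu=\|\Psi\|_2^2/Z_1$ has mean $1$ and variance $O(\epsilon)$.

The two entropies have the representations
\be
\nu\,S(\rho_A)=\frac1{Z_1}\int_0^{\nu Z_1}\frac{dt}t\,\Lambda(t),\qquad S_*=\frac1{Z_1}\int_0^{Z_1}\frac{dt}t\,\Lambda_*(t).
\ee
Using $\Lambda\le\nu Z_1$ and $S(\rho_A)\le\log N_A$, we obtain
\be
\begin{aligned}
|S(\rho_A)-S_*|\le{}&|1-\nu|\log N_A+\nu|\log\nu|\\
&+\frac1{Z_1}\int_0^\infty\frac{dt}t\,\big|\Lambda-\|R_t\|_2^2\big|+\frac1{Z_1}\int_0^{Z_1}\frac{dt}t\,\big|\|R_t\|_2^2-\Lambda_*\big| .
\end{aligned}
\ee
The first term has mean $O(\sqrt\epsilon\log N_A)$. The second is at most $|\nu-1|+(\nu-1)^2$, so its mean is $O(\sqrt\epsilon)$. The third has mean $O(1)$ by \eqref{eq:L1}.

We split the last integral at $t=Z_1/N_A$. By \eqref{eq:var}, the upper range contributes $O(\sqrt\epsilon\log N_A)$ on average. In the lower range, the mean of $\big|\|R_t\|_2^2-\Lambda_*\big|$ is at most $2\Lambda_*(t)$, and
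\be
\Lambda_*(t)\le\sum_{d_j^2\le t}d_j^2+K\sum_{a_x\le t}a_x\le(1+K)N_A\,t .
\ee
This range contributes at most $2(1+K)$. Adding the four terms gives \eqref{eq:single}.

\end{document}
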